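\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\textbf{#1.} }{\hfill\rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{Classification of the nonnegative solutions of the evolution
$p$-Laplace equation with absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
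Let $p>2$ and $q>p-1$. We study all the nonnegative solutions of
\[
u_{t}-\Delta_{p}u+u^{q}=0\qquad\text{in }\R^{N}\times(0,\infty),
\]
with no condition at $t=0$ or at infinity, and no upper bound on $q$. Our main
result is that \textit{every solution is $\sigma$-moderate}: it is the limit of
a nondecreasing sequence of solutions whose initial data are bounded measures.
This answers Dynkin's question for the evolution $p$-Laplacian.

As an application, we show that a solution is \textit{uniquely determined by its
fine initial trace}, which consists of the set where
$\int_{0}^{1}u^{q-1}dt=\infty$ and of a $\sigma$-finite measure on the
complement. The proofs use no kernel, no capacity and no superposition of
solutions.
\end{abstract}

\section{Introduction}

Let $N\geq1$ and $Q=\R^{N}\times(0,\infty)$. The subject of this article is the
equation
\begin{equation}
u_{t}-\Delta_{p}u+u^{q}=0\qquad\text{in }Q, \label{E}
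\end{equation}
where $u\geq0$ and $\Delta_{p}u=\dv(|\nabla u|^{p-2}\nabla u)$, together with the
problem
\begin{equation}
\left\{
\begin{array}{l}
u_{t}-\Delta_{p}u+u^{q}=0\qquad\text{in }Q,\\
u(0)=\mu\qquad\text{in }\R^{N},
\end{array}
\right. \label{Emu}
\end{equation}
where $\mu$ is a nonnegative bounded Radon measure. Many solutions of (\ref{E})
have infinite mass near $t=0$, and do not solve (\ref{Emu}) for any $\mu$. Two
questions arise. Do the problems with measure data generate all the solutions, by
monotone limits? Which initial object determines a solution?\medskip

We begin with the case $p=2$, $q>1$. By \cite{BrFr}, a Dirac mass is allowed in
(\ref{Emu}) exactly when $q<(N+2)/N$, and the measures allowed for general $q$
are described in \cite{BaPi} by a Bessel capacity. Marcus and V\'{e}ron
\cite{MaVe1} attached to any solution an initial trace, made of a closed set and
of a Radon measure on its complement. It determines the solution in the
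subcritical range, but not in the supercritical one.

The same difficulty occurs for the boundary values of $-\Delta u+u^{q}=0$.
There, Dynkin and Kuznetsov \cite{DyKu} introduced a \textit{fine trace}, and
showed that it classifies the \textit{$\sigma$-moderate} solutions, that is, the
monotone limits of solutions with measure data. Dynkin asked whether every
solution is $\sigma$-moderate. This was proved by Mselati \cite{Ms} for $q=2$, by
Dynkin \cite{Dy} for $q\leq2$, and by Marcus \cite{Ma} in the whole supercritical
range. For (\ref{E}) with $p=2$, the maximal solutions with a given blow-up set
are treated in \cite{MaVe2}, and the complete result is due to Gkikas and
V\'{e}ron \cite{GkVe}; this is the work closest to ours. All these proofs depend
on the linearity of the diffusion. They use representation formulas, and the fact
that linear combinations of solutions give sub- and supersolutions.\medskip

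Now let $p>2$ and $q>p-1$. The critical exponent is
\[
p_{c}=p-1+\frac{p}{N}.
\]
Solutions with an isolated initial singularity, which exist for $q<p_{c}$, are
studied in \cite{KaVa}. The trace of \cite{MaVe1} is extended to (\ref{E}) by
Bidaut-V\'{e}ron, Chasseigne and V\'{e}ron \cite{BiChVe}, who also construct
solutions with prescribed trace in the subcritical range. In bounded domains,
Bidaut-V\'{e}ron and Nguyen \cite{BiNg1}, \cite{BiNg2} proved a stability theorem
for renormalized solutions. Applying it to nondecreasing sequences of measures,
they solved supercritical problems whose right-hand side satisfies a capacity
condition. Sufficient conditions on initial measures are given in \cite{BiNg3}.
We know of no published result which describes the general solution of (\ref{E})
when $p\neq2$ and $q\geq p_{c}$.

\section{Main results}

\textit{Throughout the article $p>2$ and $q>p-1$.} Let $\U$ be the set of
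nonnegative continuous weak solutions of (\ref{E}). We say that $v\in\U$ is
\textit{moderate} if
\[
\sup_{t>0}\int_{\R^{N}}v(x,t)\,dx<\infty.
\]
In that case $v(\cdot,t)$ converges vaguely as $t\to0$ to a bounded measure,
denoted by $\tr v$ (see Section \ref{mod}). Thus the moderate solutions are the
solutions of the problems (\ref{Emu}).\medskip

The main result, proved in Section \ref{app}, is an \textit{approximation
theorem}.

\begin{theorem}
\label{sigma} Every $u\in\U$ is $\sigma$-moderate: there exists a nondecreasing
sequence of moderate solutions which converges to $u$, locally uniformly in $Q$.
\end{theorem}

It comes from a quantitative property of the semigroup $S(t)$ of (\ref{E}).
However large the initial datum is, a bounded part of its mass produces almost
the same solution. We denote by $\langle f\rangle$ the mean value of a periodic
function $f$; periodic always refers to a lattice $P\mathbb{Z}^{N}$, $P>0$.

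\begin{theorem}
\label{red} There exist $C,\delta_{0}>0$, depending only on $N,p,q$, with the
following property. For any continuous periodic $f\geq0$ and any $M>0$, there is
a continuous function $g$ with the same period such that
\[
0\leq g\leq f,\qquad\langle g\rangle\leq M,\qquad
\langle S(1)f-S(1)g\rangle\leq CM^{-\delta_{0}}.
\]
\end{theorem}

In Sections \ref{mod} and \ref{fin} we apply Theorem \ref{sigma} to the
classification of the solutions. The following definition is modelled on
\cite{DyKu}.

\begin{definition}
For $u\in\U$ we set
\[
\D_{u}(x)=\int_{0}^{1}u^{q-1}(x,t)\,dt,\qquad
\mathcal{S}(u)=\{\D_{u}=\infty\},\qquad\mathcal{R}(u)=\{\D_{u}<\infty\},
\]
and, for any Borel set $E\subset\mathcal{R}(u)$,
\[
\nu_{u}(E)=\sup\{(\tr v)(E):v\text{ moderate},\ v\leq u\}.
\]
The pair $(\mathcal{S}(u),\nu_{u})$ is the \textbf{fine trace} of $u$.
\end{definition}

\begin{theorem}
\label{class} (i) For any $u\in\U$, $\nu_{u}$ is a $\sigma$-finite measure on
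$\mathcal{R}(u)$. More precisely, for some $\kappa_{1},C$ depending only on
$N,p,q$,
\begin{equation}
\int_{B_{1}(x_{0})\cap\mathcal{R}(u)}e^{-\kappa_{1}\D_{u}}\,d\nu_{u}\leq C,
\qquad\forall x_{0}\in\R^{N}. \label{sfin}
\end{equation}
If $u$ is moderate, then $\tr u$ does not charge $\mathcal{S}(u)$, and
$\nu_{u}=\tr u$.\smallskip

\noindent(ii) Any $u\in\U$ is recovered from its fine trace by the formula
\begin{equation}
u=\sup\{v:v\text{ moderate},\ \tr v\leq\nu_{u}\text{ on }\mathcal{R}(u)\}.
\label{rep}
\end{equation}
(iii) For any $u_{1},u_{2}\in\U$,
\[
u_{1}\leq u_{2}\quad\Longleftrightarrow\quad
\mathcal{S}(u_{1})\subset\mathcal{S}(u_{2})\ \text{ and }\
\nu_{u_{1}}\leq\nu_{u_{2}}\text{ on }\mathcal{R}(u_{2}).
\]
In particular two solutions with the same fine trace are equal.
\end{theorem}

The trace of \cite{BiChVe} is the pair $(F_{u},\mu_{u})$, where $F_{u}$ is the
closed set of the points $x$ such that
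$\limsup_{t\to0}\int_{B_{R}(x)}u(\cdot,t)=\infty$ for all $R>0$, and $\mu_{u}$ is
the vague limit of $u(\cdot,t)$ in $\R^{N}\setminus F_{u}$. In the subcritical
range it coincides with the fine trace, so that we obtain the analogue of the
uniqueness theorem of \cite{MaVe1}.

\begin{corollary}
\label{sub} Let $q<p_{c}$. Then $(F_{u},\mu_{u})=(\mathcal{S}(u),\nu_{u})$ for
any $u\in\U$. Hence $u$ is uniquely determined by $(F_{u},\mu_{u})$.
\end{corollary}

The idea of the proof of Theorem \ref{red} is the following. The initial mass
located in $\{\D_{u}\leq L\}$ is at most exponential in $L$. On the other hand,
dividing by $2$ the mass located in $\{\D_{u}>L\}$ changes the solution at time
$1$ by an amount which is exponentially small in $L$. So this operation can be
repeated, with a summable loss, until the mass is bounded. Both estimates are
obtained on the linearized equation. This equation is degenerate, and we have no
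Harnack inequality for it. But it has an explicit positive supersolution $Z$, and
a high power of the ratio of a solution to $Z$ is absorbed at a rate which beats
any fixed exponential weight.

Several tools have known sources. The function $Z$ comes from the scaling
argument of B\'{e}nilan and Crandall \cite{BeCr}. Its lower bound is an
inequality of Aronson--B\'{e}nilan type \cite{ArBe}, see \cite{EsVa} for the
$p$-Laplacian without absorption. Its upper bound is obtained by Bernstein's
method, applied to the time derivative as in \cite{LLYZ}. Exponential weights in
energy estimates are those of Davies \cite{Da}, and convex functions of a ratio
of solutions are the relative entropies of \cite{MMP}. The blow-up of Section
\ref{mod} uses tangent measures in the sense of \cite{Pr}.

\begin{remark}
The assumption $p>2$ is used in an essential way, and we do not treat lateral
boundaries. Our results reduce the description of $\U$ to problem (\ref{Emu}).
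They do not require, and we do not give, a capacitary description of the measures
$\tr v$ or of the sets $\mathcal{S}(u)$.
\end{remark}

\section{First properties of the solutions}

\subsection{Notations and known results}

We set
\[
\gamma=\frac{1}{p-2},\qquad k=N(p-2)+p,\qquad q_{0}=q+1-p,\qquad
a=\frac{q_{0}}{q-1},\qquad A(\xi)=|\xi|^{p-2}\xi.
\]
Note that $k\gamma=N+p\gamma>N+1$. Unless otherwise stated, $C,c$ are positive
constants depending only on $N,p,q$. We use three groups of classical
facts.\medskip

\noindent\textbf{(K1)} (See \cite{BiChVe}, \cite{DiB}.) For bounded $f\geq0$,
equation (\ref{E}) has a unique bounded solution $S(t)f$ with datum $f$, taken in
$L_{loc}^{2}$. The comparison principle holds. The semigroup is a contraction for
the norms of $L^{\infty}(\R^{N})$, of $L^{1}(\R^{N})$, and of $L^{1}$ of a period
cell. It preserves compactness of the support, and
$\int S(t)f+\int_{0}^{t}\int(S(s)f)^{q}\leq\int f$. Any $u\in\U$ satisfies
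\begin{equation}
t\,u^{q-1}\leq1/(q-1), \label{univ}
\end{equation}
hence $u(t+\tau)=S(t)u(\tau)$ for $t,\tau>0$.\medskip

\noindent\textbf{(K2)} (See \cite{DiFr}, \cite[Chapters VIII, IX]{DiB},
\cite{KuMi}.) There exists $\alpha_{0}\in(0,1)$ as follows. Let $u$ solve
$u_{t}-\dv((\epsilon^{2}+|\nabla u|^{2})^{(p-2)/2}\nabla u)=F$ in a cylinder,
with $\epsilon\in[0,1]$ and $|u|+|F|\leq M$. Then $u$ and $\nabla u$ are bounded
in $C^{\alpha_{0}}$ away from the parabolic boundary, by a constant depending on
$N,p,M$ and on the geometry, but not on $\epsilon$.\medskip

\noindent\textbf{(K3)} (See \cite{DiHe}, \cite[Chapter XI]{DiB}.) Let $V$ solve
$V_{t}=\Delta_{p}V$ with a datum $f\geq0$ in $L^{1}\cap L^{\infty}$. Then
$V\leq Ct^{-N/k}\|f\|_{1}^{p/k}$. Moreover, setting
$[f]_{L}=\sup_{R\geq L}R^{-k\gamma}\int_{B_{R}}f$, one has for $R\geq L$ and
$t\leq c[f]_{L}^{2-p}$,
\begin{equation}
\int_{B_{R}}V(\cdot,t)\leq CR^{k\gamma}[f]_{L},\qquad
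\sup_{B_{R}}V(\cdot,t)\leq Ct^{-N/k}R^{p\gamma}[f]_{L}^{p/k}. \label{DH}
\end{equation}

By (\ref{univ}) and (K2), $\U$ is compact for the locally uniform convergence.
It is invariant under $u\mapsto\ell^{1/(q-1)}u(\ell^{a/p}x,\ell t)$, hence
\begin{equation}
|\nabla u|^{p-2}\leq Ct^{2a/p-1},\qquad\forall u\in\U. \label{ugrad}
\end{equation}
Let $\W$ be the set of continuous $w\geq0$ in $Q$, with locally bounded spatial
gradient, such that
\[
w_{t}-\Delta_{p}w+\frac{w}{(q-1)t}\geq0.
\]
It contains $\U$. It is stable under minima, and under all the scalings
\begin{equation}
w\longmapsto(s/R^{p})^{\gamma}\,w(x_{0}+Rx,st),\qquad R,s>0. \label{scal}
\end{equation}
A particular case is $T_{\lambda}w(x,t)=\lambda w(x,\lambda^{p-2}t)$. For
$u\in\U$,
\begin{equation}
(T_{\lambda}u)_{t}-\Delta_{p}T_{\lambda}u+\lambda^{-q_{0}}(T_{\lambda}u)^{q}=0.
\label{Tl}
\end{equation}

\subsection{Localization and regularization}

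The first lemma allows us to work with periodic data. Its constant does not
depend on the size of the data.

\begin{lemma}
\label{loc} Let $f_{1},f_{2}\geq0$ be bounded, and equal in a ball $B_{R}$. Then
for any integer $j>\max(2,2p/q_{0})$,
\[
\int_{B_{R/2}}|S(t)f_{1}-S(t)f_{2}|^{2}\leq C_{j}R^{N-j}t^{ja/p-2/(q-1)}.
\]
\end{lemma}

\begin{proof}
Let $u_{i}=S(\cdot)f_{i}$ and $w=u_{1}-u_{2}$. Then
$A(\nabla u_{1})-A(\nabla u_{2})$ is the product of $\nabla w$ by a nonnegative
symmetric matrix, bounded by $Ct^{2a/p-1}$ from (\ref{ugrad}). Let $\eta$ be a
standard cut-off between $B_{R/2}$ and $B_{R}$, and $E=\int w^{2}\eta^{j}$.
Testing with $w\eta^{j}$, and using the H\"{o}lder inequality and (\ref{univ}),
we find
\[
E'\leq C_{j}R^{-2}t^{2a/p-1}\int w^{2}\eta^{j-2}
\leq C_{j}R^{-2}t^{2a/p-1}E^{1-2/j}\big(R^{N}t^{-2/(q-1)}\big)^{2/j}.
\]
The power of $t$ is integrable at $0$ and $E(0)=0$. The result follows by
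integration.
\end{proof}

We call \textit{regular datum} a smooth, positive and periodic function $f$, and
denote by $\T$ the corresponding torus. We use a regularization which preserves
the scaling $T_{\lambda}$. Let $\epsilon_{n}(t)=n^{-1}(nt)^{-\gamma}$, and let
$u_{n}$ solve
\begin{equation}
\left\{
\begin{array}{l}
(u_{n})_{t}-\dv(\omega^{p-2}\nabla u_{n})+u_{n}^{q}=0
\qquad\text{in }\T\times(1/n,\infty),\\
u_{n}(1/n)=f,
\end{array}
\right.
\qquad\omega=(\epsilon_{n}^{2}+|\nabla u_{n}|^{2})^{1/2}. \label{reg}
\end{equation}
By the maximum principle, $|\nabla u_{n}|\leq\|\nabla f\|_{\infty}$, and $u_{n}$
lies between two positive constants independent of $n$ on bounded time intervals.
Thus $u_{n}$ is smooth and depends smoothly on $f$. In the variable $\log t$, the
function $t^{\gamma}u_{n}$ solves an equation of the type (K2) with
$\epsilon=n^{-1-\gamma}$. Hence $(u_{n},\nabla u_{n})$ converges to
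$(u,\nabla u)$, where $u=S(\cdot)f$, uniformly on compact subsets of
$\T\times(0,\infty)$.

Omitting the index $n$, we set
\[
\B=\omega^{p-2}I+(p-2)\omega^{p-4}\nabla u_{n}\otimes\nabla u_{n},\qquad
\LL=\partial_{t}-\dv(\B\nabla\,\cdot\,),\qquad
Z=u_{n}+(p-2)t\,(u_{n})_{t},
\]
and $|\xi|_{\B}^{2}=\B\xi\cdot\xi$. Since
$\epsilon_{n}(\lambda^{p-2}t)=\epsilon_{n}(t)/\lambda$, relation (\ref{Tl}) holds
for the regularized operator. Differentiating it at $\lambda=1$, and
differentiating (\ref{reg}) in $x$, we get
\begin{equation}
\LL Z+qu_{n}^{q-1}Z=q_{0}u_{n}^{q},\qquad
\LL\,\partial_{i}u_{n}+qu_{n}^{q-1}\partial_{i}u_{n}=0. \label{LZ}
\end{equation}
Moreover $Z(\cdot,1/n)\geq f/2$ for large $n$. The next lemma is proved in the
Appendix.

\begin{lemma}
\label{AB} There exists $c_{\ast}=c_{\ast}(N,p,q)\in(0,1/4]$ such that, for any
regular datum and any $T>0$, one has $Z\geq c_{\ast}u_{n}$ in $\T\times[1/n,T]$
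for large $n$.
\end{lemma}

Therefore $t^{(1-c_{\ast})\gamma}S(t)f$ is nondecreasing in $t$ for regular data.
This extends to continuous periodic data by uniform approximation, and then to
bounded continuous data by Lemma \ref{loc}. Taking $f=u(\tau)$ and letting
$\tau\to0$, we obtain that
\begin{equation}
\lambda\longmapsto\lambda^{-c_{\ast}}T_{\lambda}u\quad
\text{is nondecreasing, for any }u\in\U. \label{mono}
\end{equation}

\subsection{The intrinsic length}

For $u\in\U$ and $\varepsilon\in(0,1]$ we define
\[
\rho_{u}=(tu^{p-2})^{1/p},\qquad
r(x,t)=\sup_{y\in\R^{N}}\big(\rho_{u}(y,t)-\varepsilon|x-y|\big),\qquad
\Lambda=(r^{p}/t)^{\gamma}.
\]
Under (\ref{scal}), $\rho_{u}$ is transformed as a length. Let
$\beta=c_{\ast}/(2p)$. From (\ref{univ}) and (\ref{mono}),
\begin{equation}
u\leq\Lambda,\qquad t\Lambda^{q-1}\leq\frac{1}{q-1},\qquad
|\nabla r|\leq\varepsilon,\qquad
t^{-2\beta}\rho_{u}\text{ and }t^{-2\beta}r\text{ are nondecreasing in }t.
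\label{rprop}
\end{equation}
At a point $(x,t)$ where $r>0$, consider the rescaled function
\begin{equation}
\tilde{u}(z,s)=u(x+r(x,t)z,ts)/\Lambda(x,t). \label{tilde}
\end{equation}
It solves (\ref{E}) with the bounded coefficient $t\Lambda^{q-1}(x,t)$ in front
of the absorption. By (\ref{rprop}), $\tilde{u}\leq C$ in $B_{1}\times[1/2,1]$.
Hence $\tilde{u}$ and $\nabla\tilde{u}$ are bounded in
$C^{\alpha_{0}}(\overline{B}_{1/2}\times[3/4,1])$. Since $\tilde{u}\geq0$, this
implies $|\nabla\tilde{u}(0,1)|\leq C\tilde{u}(0,1)^{\alpha_{0}/(1+\alpha_{0})}$.
Thus, with $C$ independent of $\varepsilon$,
\begin{equation}
|\nabla u|\leq C\frac{\Lambda}{r}\Big(\frac{u}{\Lambda}\Big)^{\alpha_{0}/2}.
\label{grad}
\end{equation}

The following is a global form of the intrinsic Harnack inequality.

\begin{lemma}
\label{har} For any $\varepsilon\in(0,1]$ there exists
$K=K(N,p,q,\varepsilon)\geq1$ such that $r(x,t)\leq\rho_{u}(x,Kt)$ for any
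$u\in\U$, that is,
\begin{equation}
\rho_{u}(y,t)\leq\rho_{u}(x,Kt)+\varepsilon|x-y|,\qquad
\forall x,y\in\R^{N},\ t>0. \label{H}
\end{equation}
\end{lemma}

\begin{proof}
Assume $r(x,t)>0$. The supremum is attained at some $y$, and
$R=\rho_{u}(y,t)$ satisfies $R=r(y,t)\geq r(x,t)$ and $|x-y|\leq R/\varepsilon$.
The function (\ref{tilde}) relative to $(y,t)$ equals $1$ at $(0,1)$, so
$\tilde{u}(\cdot,1)\geq1/2$ in a ball $B_{c}$. As $\tilde{u}\in\W$, the function
$s^{1/(q-1)}\tilde{u}$ is a supersolution of $V_{\tau}=\Delta_{p}V$ in the time
variable $\tau=s^{a}/a$. We compare it, for $\tau\geq1/a$, with a Barenblatt
solution
\[
\tau^{-N/k}\big(c'-c''|z\tau^{-1/k}|^{p/(p-1)}\big)_{+}^{(p-1)\gamma},
\]
where $c''=c''(N,p)$ and $c'$ is small. This gives $c_{0}\in(0,1)$ such that
$\rho_{\tilde{u}}(z,s)\geq c_{0}s^{a/k}$ for $s\geq1$ and $|z|\leq c_{0}s^{a/k}$.
It remains to choose $K$ with $c_{0}K^{a/k}=1/\varepsilon$.
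\end{proof}

We also need an upper bound of the time derivative, proved in the Appendix.

\begin{lemma}
\label{Zup} Let $f$ be a regular datum, $u=S(\cdot)f$ and $t_{1}\in(0,1)$. Then
$Z\leq C\Lambda$ in $\T\times[t_{1},1]$ for large $n$, where $C=C(N,p,q)$.
\end{lemma}

In particular, for regular data, $u,r,\Lambda$ are positive and Lipschitz
continuous in $\T\times[t_{1},1]$.

\section{The approximation theorem\label{app}}

We write $\D_{f}$ instead of $\D_{u}$ when $u=S(\cdot)f$.\medskip

\begin{proof}[Scheme of the proof of Theorem \ref{red}]
We will establish two estimates. The first one is a \textit{bound of the mass}:
there exist $\kappa_{0},C$ such that, for any regular datum $f$,
\begin{equation}
\langle fe^{-\kappa_{0}\D_{f}}\rangle\leq C\langle S(1)f\rangle. \label{mass}
\end{equation}
The second one is a \textit{bound of the influence}: for any $\kappa>0$ there
exist $m,C_{\kappa}$, depending on $N,p,q,\kappa$, such that for any regular data
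with the same period and $f/2\leq g\leq f$,
\begin{equation}
\langle S(1)f-S(1)g\rangle\leq
C_{\kappa}\langle(f-g)e^{-\kappa\D_{f}}\rangle^{1/m}. \label{infl}
\end{equation}
Let us show that they imply the theorem. By (\ref{univ}), the right-hand side of
(\ref{mass}) is at most a constant $C_{1}$. Let $f$ be regular and
$M_{0}=\langle f\rangle$. Since $\D_{f}$ is continuous, there is a smooth
periodic $\phi$ with values in $[0,1]$ such that
\[
\phi=0\ \text{ where }e^{\kappa_{0}\D_{f}}\leq\frac{M_{0}}{4C_{1}},\qquad
\phi=1\ \text{ where }e^{\kappa_{0}\D_{f}}\geq\frac{M_{0}}{2C_{1}}.
\]
From (\ref{mass}), $\langle f(1-\phi)\rangle\leq M_{0}/2$ and
$\langle f\phi e^{-2\kappa_{0}\D_{f}}\rangle\leq4C_{1}^{2}/M_{0}$. By
(\ref{infl}) with $\kappa=2\kappa_{0}$, the regular datum $f_{1}=f(1-\phi/2)$
satisfies
\[
\langle f_{1}\rangle\leq\tfrac{3}{4}\langle f\rangle,\qquad
\langle S(1)f-S(1)f_{1}\rangle\leq C\langle f\rangle^{-1/m}.
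\]
We repeat this operation as long as the mean value exceeds $M$, and call $g$ the
last function. Counted from the end, the operations are performed at mean values
larger than $M,\frac{4}{3}M,(\frac{4}{3})^{2}M,\dots$ Hence the total loss is at
most $CM^{-1/m}$.

If $f$ is only continuous and nonnegative, take a regular $\tilde{f}$ with
$f\leq\tilde{f}\leq f+M^{-1/m}$, and the associated $\tilde{g}$. By the
contraction in $L^{\infty}$, the function $g=\min(f,\tilde{g})$ has the required
properties.
\end{proof}

For proving (\ref{mass}) and (\ref{infl}) we first construct weights. Let $f$ be
regular and $u=S(\cdot)f$. Let $\varepsilon\in(0,1]$, to be chosen later. We fix
$\alpha\in(0,1/4]$ such that
\begin{equation}
\alpha p\gamma(q-1)\leq1/2,\qquad q\alpha\leq(p-2)\alpha_{0}/2. \label{alpha}
\end{equation}
Omitting the variable $x$, we set $b=t\Lambda^{q-1}$ and, for $t\leq1$,
\[
\bar{b}(t)=\int_{t}^{\infty}\Big(\frac{t}{s}\Big)^{\beta}b(s)\frac{ds}{s},\qquad
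\hat{b}(t)=\int_{t}^{\infty}\frac{r(t)}{r(s)}\,b(s)\frac{ds}{s},
\]
\[
\Psi(t)=\int_{t}^{1}\frac{u^{q}}{\Lambda}\,ds,\qquad
\bar{\Psi}(t)=\int_{t}^{1}\bar{b}(s)\frac{ds}{s}.
\]
Since $b\leq t\|f\|_{\infty}^{q-1}$, the functions $\Psi,\bar{\Psi}$ are
continuous on $\T\times[0,1]$.

\begin{lemma}
\label{wei} With constants independent of $f$ and $\varepsilon$, there holds
\begin{equation}
b\leq C\bar{b}\leq C,\qquad\hat{b}\leq Cb^{\alpha}\bar{b}^{1-\alpha},\qquad
t\,\partial_{t}\log(\bar{b}\Lambda^{-\alpha})\leq C,\qquad
r|\nabla\log(\bar{b}\Lambda^{-\alpha})|\leq C, \label{w1}
\end{equation}
\begin{equation}
r|\nabla\Psi|\leq C\hat{b},\qquad r|\nabla\bar{\Psi}|\leq C\varepsilon\hat{b}.
\label{w2}
\end{equation}
Moreover, with a constant $C_{\varepsilon}$ depending also on $\varepsilon$,
\begin{equation}
\bar{\Psi}(\cdot,0)\leq C_{\varepsilon}(1+\D_{f}),\qquad
\D_{f}\leq C_{\varepsilon}(1+\Psi(\cdot,0)). \label{w3}
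\end{equation}
\end{lemma}

\begin{proof}
We have $b=t^{-q_{0}\gamma}r^{p\gamma(q-1)}$. By (\ref{rprop}), $b\leq C$ and
$b(s)\geq cb(t)$ for $s\in[t,2t]$, which gives the first inequalities. For
$s\geq t$ we have $b(s)\leq b(t)(r(s)/r(t))^{p\gamma(q-1)}$, so that by
(\ref{alpha}) and (\ref{rprop}),
\[
\frac{r(t)}{r(s)}\,b(s)\leq
b(t)^{\alpha}b(s)^{1-\alpha}\Big(\frac{r(t)}{r(s)}\Big)^{1/2}\leq
b(t)^{\alpha}b(s)^{1-\alpha}\Big(\frac{t}{s}\Big)^{\beta}.
\]
The bound of $\hat{b}$ follows from the H\"{o}lder inequality. Next,
\[
t\bar{b}_{t}=\beta\bar{b}-b,\qquad t\Lambda_{t}\geq-\gamma\Lambda,\qquad
r|\nabla\Lambda|\leq C\varepsilon\Lambda,\qquad r|\nabla b|\leq C\varepsilon b.
\]
As $r$ is nondecreasing in time, this completes (\ref{w1}). It also gives
\[
\beta\bar{\Psi}(t)=\bar{b}(1)-\bar{b}(t)+\int_{t}^{1}b(s)\frac{ds}{s},
\]
and each of the three terms has a gradient bounded by
$C\varepsilon\hat{b}(t)/r(t)$. From (\ref{grad}),
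$r|\nabla(u^{q}/\Lambda)|\leq C\Lambda^{q-1}$. Thus (\ref{w2}) holds.

Finally let $\D^{\ast}=\int_{0}^{1}\Lambda^{q-1}dt$. Then
$\bar{\Psi}(\cdot,0)\leq C(1+\D^{\ast})$. Lemma \ref{har} means that
$\Lambda(x,t)\leq K^{\gamma}u(x,Kt)$, hence
$\D^{\ast}\leq C_{\varepsilon}(1+\D_{f})$ by (\ref{univ}). The H\"{o}lder
inequality gives $\D_{f}\leq\Psi(\cdot,0)^{1-1/q}(\D^{\ast})^{1/q}$, and
(\ref{w3}) follows.
\end{proof}

The next lemma is the key point. Let $w_{0}\not\equiv0$ be smooth on $\T$ with
$0\leq w_{0}\leq f$, and let $w=w_{n}$ solve the linearized problem
\begin{equation}
\LL w+qu_{n}^{q-1}w=0,\qquad w(\cdot,1/n)=w_{0}. \label{lin}
\end{equation}

\begin{lemma}
\label{key} Estimate (\ref{mass}) holds. Moreover, for any $\kappa>0$ there exist
$m,C_{\kappa}$, depending only on $N,p,q,\kappa$, such that
\begin{equation}
\limsup_{n\to\infty}\,\langle w_{n}(\cdot,1)\rangle\leq
C_{\kappa}\langle w_{0}e^{-\kappa\D_{f}}\rangle^{1/m}. \label{inflin}
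\end{equation}
\end{lemma}

\begin{proof}
\textit{Step 1. Preliminary bounds.} Fix $t_{1}\in(0,1)$. By the maximum
principle and (\ref{LZ}), the convergence of $(u_{n},\nabla u_{n})$,
(\ref{grad}), (\ref{alpha}) and Lemma \ref{Zup}, we have in $\T\times[t_{1},1]$,
for large $n$,
\begin{equation}
0<w\leq2Z\leq C\Lambda,\qquad u/2\leq u_{n}\leq2u,\qquad
t\B\leq Cr^{2}(u/\Lambda)^{q\alpha}I. \label{pre}
\end{equation}
In $\T\times[1/n,1]$ the quantities $w$, $\B$ and $\iint|\nabla w|_{\B}^{2}$ are
bounded by constants depending on $f$ but not on $n$. Hence, for smooth $\zeta$,
$|\langle(w(\cdot,t_{1})-w_{0})\zeta\rangle|\leq C(f,\zeta)\sqrt{t_{1}}$. By
density, for any $\varphi\in C(\T\times[0,1])$,
\begin{equation}
\lim_{t_{1}\to0}\limsup_{n\to\infty}
\big|\langle(w\varphi)(\cdot,t_{1})\rangle-\langle w_{0}\varphi(\cdot,0)\rangle\big|=0.
\label{init}
\end{equation}

\textit{Step 2. Two entropies.} Let $m=0$ or $m\geq2$, and set
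\[
y=(w/Z)^{m}Z,\qquad Y=yZ^{\alpha},\qquad X=tu_{n}^{q}/Z,
\]
\[
\mathbf{h}=m\nabla\log(w/Z),\qquad\mathbf{z}=\nabla\log Z,\qquad
\Gamma^{2}=|\mathbf{h}|_{\B}^{2}+|\mathbf{z}|_{\B}^{2}.
\]
For $\theta\in\{0,\alpha\}$ and $F=yZ^{\theta}=w^{m}Z^{1+\theta-m}$, equations
(\ref{LZ}) and (\ref{lin}) give
\[
\frac{\LL F}{F}=-(1+\theta)qu_{n}^{q-1}-(m-1-\theta)\,q_{0}\frac{X}{t}
-\Big[\Big(1-\frac{1}{m}\Big)|\mathbf{h}|_{\B}^{2}
+2\theta\,\B\mathbf{h}\cdot\mathbf{z}+\theta(1+\theta)|\mathbf{z}|_{\B}^{2}\Big],
\]
where the terms in $\mathbf{h}$ are absent if $m=0$. The bracket is nonnegative
for $\theta=0$. For $\theta=\alpha\leq1/4$ it is at least $\alpha\Gamma^{2}/4$,
because
$2\alpha|\B\mathbf{h}\cdot\mathbf{z}|\leq
\frac{1}{4}|\mathbf{h}|_{\B}^{2}+4\alpha^{2}|\mathbf{z}|_{\B}^{2}$.
In both cases $|\nabla F|_{\B}\leq2F\Gamma$.

By (\ref{w1}) and (\ref{pre}) we can fix $\delta=\delta(N,p,q)>0$ such that
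\[
\chi:=\delta\bar{b}\,(Z/\Lambda)^{\alpha}\leq1/2.
\]
Let $\Theta$ be a Lipschitz function with $r|\nabla\Theta|\leq L\hat{b}$ for some
constant $L$. We set $\varphi=e^{-\Theta}$,
$\psi=\delta\bar{b}\Lambda^{-\alpha}\varphi$, and
\[
I_{\pm}(t)=\langle Y\psi\pm y\varphi\rangle=\langle y\varphi(\chi\pm1)\rangle.
\]
We use $I_{+}$ with $m\geq2$, and $I_{-}$ with $m=0$. There holds
\[
I_{\pm}'=\langle\psi\LL Y+Y\psi_{t}-\B\nabla Y\cdot\nabla\psi\rangle
\pm\langle\varphi\LL y+y\varphi_{t}-\B\nabla y\cdot\nabla\varphi\rangle.
\]
We estimate the integrand, multiplied by $t/(y\varphi)$. By (\ref{w1}), the time
derivatives of the weights contribute at most $-(\chi\pm1)t\Theta_{t}+C\bar{b}$.
The terms containing gradients contribute at most
\[
t\Big(4\Gamma|\nabla\Theta|_{\B}
+2\chi\Gamma|\nabla\log(\bar{b}\Lambda^{-\alpha})|_{\B}
-\frac{\alpha}{4}\chi\Gamma^{2}\Big)
\leq C\frac{t|\nabla\Theta|_{\B}^{2}}{\chi}+C\bar{b}.
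\]
Here we use the smallness of the diffusion in the region where $u$ is small
compared with $\Lambda$. From (\ref{pre}) and (\ref{w1}), which implies
$\hat{b}\leq C\bar{b}$,
\[
\frac{t|\nabla\Theta|_{\B}^{2}}{\chi}
\leq CL^{2}\hat{b}\Big(\frac{u}{\Lambda}\Big)^{q\alpha}
\Big(\frac{\Lambda}{Z}\Big)^{\alpha}
\leq CL^{2}\bar{b}^{1-\alpha}\Big(\frac{tu^{q}}{Z}\Big)^{\alpha}
\leq CL^{2}\bar{b}^{1-\alpha}X^{\alpha}.
\]
The terms of order zero contribute at most $-(m-1)q_{0}X$ for $I_{+}$. For
$I_{-}$ they contribute at most
$Cb-(1-(1+\alpha)\chi)q_{0}X\leq C\bar{b}-q_{0}X/4$. Thus there is a constant
$C_{0}$, \textit{independent of} $m,L,\varepsilon,f,t_{1}$, such that
\begin{align}
tI_{+}'&\leq\big\langle y\varphi\big(-(m-1)q_{0}X-(1+\chi)t\Theta_{t}
+C_{0}\bar{b}+C_{0}L^{2}\bar{b}^{1-\alpha}X^{\alpha}\big)\big\rangle,\label{Ip}\\
tI_{-}'&\leq\big\langle Z\varphi\big(-q_{0}X/4+(1-\chi)t\Theta_{t}
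+C_{0}\bar{b}+C_{0}L^{2}\bar{b}^{1-\alpha}X^{\alpha}\big)\big\rangle.\label{Im}
\end{align}

\textit{Step 3. Proof of (\ref{mass}).} Take $\Theta=2(C_{0}+1)\bar{\Psi}$. Then
$(1-\chi)t\Theta_{t}\leq-(C_{0}+1)\bar{b}$, and $L=C\varepsilon$ by (\ref{w2}).
The parenthesis in (\ref{Im}) is at most
$-q_{0}X/4-\bar{b}+C\varepsilon^{2}(\bar{b}+X)$. \textit{We now fix}
$\varepsilon=\varepsilon(N,p,q)$ so that this is nonpositive. Then
$I_{-}(1)\leq I_{-}(t_{1})$. Since $\varphi(\cdot,1)=1$ and
$\langle(u_{n})_{t}\rangle\leq0$, we get
\[
\tfrac{1}{4}\langle(w\varphi)(\cdot,t_{1})\rangle\leq
\tfrac{1}{2}\langle(Z\varphi)(\cdot,t_{1})\rangle\leq
\langle Z(\cdot,1)\rangle\leq\langle u_{n}(\cdot,1)\rangle.
\]
We choose $w_{0}=f$, and let $n\to\infty$ and then $t_{1}\to0$. Estimate
(\ref{mass}) follows from (\ref{init}) and (\ref{w3}).\medskip

\textit{Step 4. Proof of (\ref{inflin}).} Take
$\Theta=\kappa'\Psi-(C_{0}+1)\bar{\Psi}$. By (\ref{w3}) we can choose
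$\kappa'>0$ such that $\Theta(\cdot,0)\geq\kappa\D_{f}-C_{\kappa}$. By
(\ref{w2}), $L=C(1+\kappa')$. Since $Z\leq C\Lambda$,
\[
-t\Theta_{t}=\kappa'\,tu^{q}/\Lambda-(C_{0}+1)\bar{b}
\leq C\kappa'X-(C_{0}+1)\bar{b}.
\]
By the Young inequality, the parenthesis in (\ref{Ip}) is at most
\[
-(m-1)q_{0}X+C\kappa'X-\bar{b}+C_{0}L^{2}\bar{b}^{1-\alpha}X^{\alpha}
\leq\big(C_{\kappa}-(m-1)q_{0}\big)X.
\]
It is nonpositive for $m=m(N,p,q,\kappa)$ large enough, and then
$I_{+}(1)\leq I_{+}(t_{1})$. We have $w^{m}=yZ^{m-1}$, $Z(\cdot,1)\leq C$ and
$y\leq2^{m-1}w$. Consequently
\[
\langle w(\cdot,1)\rangle^{m}\leq\langle w(\cdot,1)^{m}\rangle\leq
C^{m}I_{+}(1)\leq(2C)^{m}\langle(w\varphi)(\cdot,t_{1})\rangle,
\]
and we conclude by (\ref{init}).
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{red}]
It remains to prove (\ref{infl}). Let $f_{\theta}=g+\theta(f-g)$ for
$\theta\in[0,1]$. The derivative in $\theta$ of the solution of (\ref{reg}) with
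datum $f_{\theta}$ solves (\ref{lin}) with $w_{0}=f-g\leq f_{\theta}$, and it is
bounded by $\|f\|_{\infty}$. From (\ref{inflin}) and the Fatou Lemma,
\[
\langle S(1)f-S(1)g\rangle\leq C_{\kappa}\int_{0}^{1}
\langle(f-g)e^{-\kappa\D_{f_{\theta}}}\rangle^{1/m}d\theta.
\]
By (\ref{Tl}), $T_{1/2}(S(\cdot)f)$ is a subsolution with datum
$f/2\leq f_{\theta}$. With (\ref{univ}) this implies
$\D_{f_{\theta}}\geq c\D_{f}-C$. As $\kappa$ is arbitrary, (\ref{infl}) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sigma}]
By scaling and by the contraction in $L^{1}$, Theorem \ref{red} also holds, for
any given $\tau>0$, with the conclusion
\[
\langle S(t)f-S(t)g\rangle\leq C(\tau)M^{-\delta_{0}},\qquad\forall t\geq\tau.
\]
Let $u\in\U$ and $f_{n}=u(\cdot,1/n)$. Fix an integer $j$ and let $R>2j$. Let
$\tilde{f}_{n}\geq0$ be continuous, of period $4R$, and equal to $f_{n}$ in
$B_{R}$. Let $\tilde{g}_{n}$ be associated with $\tilde{f}_{n}$, $\tau=1/j$ and
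$M$. Denote by $g_{n,j}$ the function equal to $\tilde{g}_{n}$ in $B_{R}$ and to
$0$ elsewhere. We apply Lemma \ref{loc} to the pairs $(f_{n},\tilde{f}_{n})$ and
$(g_{n,j},\tilde{g}_{n})$. Choosing first $R$ and then $M$ large, both
independently of $n$, we obtain
\[
g_{n,j}\leq f_{n},\qquad\sup_{n}\int g_{n,j}<\infty,\qquad
\int_{B_{j}}\big(u(\cdot,t+\tfrac{1}{n})-S(t)g_{n,j}\big)\leq\frac{1}{j}
\quad\forall t\in[\tfrac{1}{j},j].
\]
These properties persist when $g_{n,j}$ is replaced by $\max_{i\leq j}g_{n,i}$,
so we can assume that $g_{n,j}$ is nondecreasing in $j$. Along a diagonal
subsequence in $n$, $S(\cdot)g_{n,j}$ converges for each $j$ to some
$v_{j}\in\U$. The $v_{j}$ are moderate, $v_{j}\leq v_{j+1}\leq u$, and
$v_{j}\to u$ in $L_{loc}^{1}(Q)$. By compactness the convergence is locally
uniform.
\end{proof}

\section{Solutions with measure data\label{mod}}

\subsection{Existence of the traces}

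We begin with an estimate of the flux, in the spirit of \cite{DiHe}.

\begin{lemma}
\label{flux} Let $w\in\W$ satisfy $\int_{B_{2R}}w(\cdot,t)\leq M$ and
$w(\cdot,t)\leq Mt^{-N/k}$ in $B_{2R}$, for $t\leq T$. Then
\[
\int_{0}^{\tau}\!\!\int_{B_{R}}|\nabla w|^{p-1}\leq C(M,R,T)\,\tau^{c},
\qquad\forall\tau\leq T.
\]
\end{lemma}

\begin{proof}
Let $\eta$ be a cut-off between $B_{R}$ and $B_{2R}$, and $\theta\in(0,1)$.
Testing with $t^{\theta}\eta^{p}(1+w)^{-\theta}$, we see that
$\iint t^{\theta}\eta^{p}|\nabla w|^{p}(1+w)^{-1-\theta}$ is bounded by a
multiple of
\[
\int_{B_{2R}}(1+w(\cdot,T))+
\int_{0}^{T}\!\!\int_{B_{2R}}\big(t^{\theta-1}(1+w)+(1+w)^{p-1}\big).
\]
For $\ell\geq1$ we have
$\int_{B_{2R}}(1+w)^{\ell}dx\leq C(M,R,T,\ell)t^{-N(\ell-1)/k}$. Since
$N(p-2)<k$, the above expression is at most $C(M,R,T,\theta)$. By the H\"{o}lder
inequality,
\[
\int_{0}^{\tau}\!\!\int_{B_{R}}|\nabla w|^{p-1}\leq C(M,R,T,\theta)
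\Big(\int_{0}^{\tau}\!\!\int_{B_{R}}t^{-\theta(p-1)}(1+w)^{(1+\theta)(p-1)}\Big)^{1/p},
\]
and the result follows for $\theta=\theta(N,p)$ small enough.
\end{proof}

Let $v$ be moderate. By (K1), (K3) and comparison, $v^{q}\in L^{1}(Q)$ and
$t^{N/k}v$ is bounded. Let $\W(v)$ be the set of $w\in\W$ such that $w\leq v$ and
\[
\pi_{w}:=w_{t}-\Delta_{p}w\geq-C_{w}v^{q}\qquad\text{for some constant }C_{w}.
\]
It contains any solution $v_{1}\leq v$. By (\ref{Tl}), it also contains
$\min(v_{1},T_{\lambda}u)$ for any $u\in\U$ and $\lambda>0$, because the minimum
of two supersolutions is a supersolution.

For $w\in\W(v)$, $\zeta\in C_{c}^{1}(\R^{N})$ and $0<\tau'<\tau$,
\begin{equation}
\int w(\cdot,\tau)\zeta-\int w(\cdot,\tau')\zeta=
\int_{\R^{N}\times(\tau',\tau)}\zeta\,d\pi_{w}
-\int_{\tau'}^{\tau}\!\!\int A(\nabla w)\cdot\nabla\zeta. \label{id}
\end{equation}
Since $\pi_{w}+C_{w}v^{q}\geq0$, Lemma \ref{flux} shows that $|\pi_{w}|$ is
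finite on the bounded subsets of $Q$. Then $w(\cdot,t)$ has a vague limit $\tr w$
as $t\to0$, and $\tr w\leq\tr v$. For any $u\in\U$ we define the measure
\[
\sigma[v,u]=\tr v-\tr\min(v,u),\qquad0\leq\sigma[v,u]\leq\tr v.
\]

\begin{lemma}
\label{kato} For any moderate $v$, any $u\in\U$ and $\tau>0$,
\[
\int_{\R^{N}}(v-u)_{+}(\cdot,\tau)\leq\sigma[v,u](\R^{N}).
\]
\end{lemma}

\begin{proof}
For $w=\min(v,u)$ we have $\pi_{v}-\pi_{w}\leq w^{q}-v^{q}\leq0$. We subtract the
identities (\ref{id}) for $v$ and $w$, with a cut-off between $B_{R/2}$ and
$B_{R}$, and let $\tau'\to0$. By Lemma \ref{flux} applied to $R^{N}w(Rx,R^{k}t)$,
which has the form (\ref{scal}),
\[
\frac{1}{R}\int_{0}^{\tau}\!\!\int_{B_{R}}|\nabla w|^{p-1}\leq
C(v)(\tau/R^{k})^{c}
\]
for large $R$. The same holds for $v$, and we let $R\to\infty$.
\end{proof}

\begin{remark}
\label{dir} If $v_{1},v_{2}$ are moderate, any limit point of
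$S(\cdot)\max(v_{1},v_{2})(\cdot,1/n)$ is a moderate solution. It lies above
$v_{1},v_{2}$, and below every solution which dominates both of them. Thus the
moderate minorants of a solution form an upward directed family.
\end{remark}

\subsection{Blow-up and comparison}

Let $v$ be moderate and $\mu=\tr v$. Consider countably many functions
$w\in\W(v)$, including $v$, and write $\tr w=\theta_{w}\mu$. We say that $x$ is
\textit{generic} if it is a Lebesgue point, with respect to $\mu$, of each
$\theta_{w}$, if $\liminf_{R\to0}R^{-N}\mu(\overline{B}_{R}(x))>0$, and if for
each $w$
\begin{equation}
|\pi_{w}|\big(\overline{B}_{R}(x)\times(0,s)\big)
=o\big(\mu(\overline{B}_{R}(x))\big)\qquad\text{as }(R,s)\to(0,0). \label{gen}
\end{equation}
By the Besicovitch differentiation theorem, $\mu$-almost every point is generic.
To obtain (\ref{gen}), observe that the measures
$E\mapsto|\pi_{w}|(E\times(0,1/j))$ decrease to $0$ on bounded sets, so that
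their densities with respect to $\mu$ decrease to $0$, $\mu$-a.e.

At a generic point we set, for $R>0$,
\[
M_{R}=\mu(\overline{B}_{R}(x)),\quad s_{R}=R^{k}M_{R}^{2-p},\quad
w^{R}(z,t)=\frac{R^{N}}{M_{R}}w(x+Rz,s_{R}t),\quad
\mu^{R}(E)=\frac{\mu(x+RE)}{M_{R}}.
\]
This is a scaling of the form (\ref{scal}), and $s_{R}\to0$ as $R\to0$. We say
that $R$ is \textit{good} if $\mu^{R}(\overline{B}_{L})\leq L^{k\gamma}$ for all
$L\geq1$.

The function $v^{R}$ is a subsolution of $V_{t}=\Delta_{p}V$, with bounded mass
and trace $\mu^{R}$. We compare it with the solution issued from
$v^{R}(\cdot,\tau)$, and note that
$\limsup_{\tau\to0}[v^{R}(\cdot,\tau)]_{L}\leq C[\mu^{R}]_{L}$. Thus $v^{R}$
satisfies (\ref{DH}) with $\mu^{R}$ in place of $f$. In particular, for good $R$
and some $T_{0}=T_{0}(N,p)$,
\begin{equation}
\int_{B_{L}}v^{R}(\cdot,t)\leq CL^{k\gamma},\qquad
\sup_{B_{L}}v^{R}(\cdot,t)\leq CL^{p\gamma}t^{-N/k},\qquad
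\forall L\geq1,\ t\leq T_{0}. \label{bu1}
\end{equation}
Let $R\to0$ through good values. By (\ref{gen}), $|\pi_{w^{R}}|\to0$ on bounded
sets. From (\ref{id}), (\ref{bu1}) and Lemma \ref{flux} we deduce that, for
$\zeta\in C_{c}^{1}(\R^{N})$ and $\tau\leq T_{0}$,
\begin{equation}
\Big|\int w^{R}(\cdot,\tau)\zeta-\theta_{w}(x)\int\zeta\,d\mu^{R}\Big|
\leq C(\zeta)\tau^{c}+o(1). \label{bu2}
\end{equation}

The limits of these functions have a rigidity property.

\begin{lemma}
\label{rig} Let $U,V\geq0$ be continuous weak solutions of $V_{t}=\Delta_{p}V$ in
$Q$, which have the monotonicity property (\ref{mono}). Assume that
$\min(V,T_{\lambda}U)$ is a solution for any $\lambda>0$. Then $V\leq U$ or
$U\leq V$.
\end{lemma}

\begin{proof}
We can assume that $U,V\not\equiv0$. By comparison with a Barenblatt solution,
each of them is positive on any given ball for large time. By (\ref{mono}),
positivity persists at each point. Hence the sets $O=\{V>0\}$ and
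$\{T_{\lambda}U>0\}$ are connected. Also $T_{\lambda}U(x,t)$ goes from $0$ to
$\infty$ with $\lambda$, and
\begin{equation}
T_{\lambda'}U-T_{\lambda}U\geq\big((\lambda'/\lambda)^{c_{\ast}}-1\big)T_{\lambda}U,
\qquad\forall\lambda'\geq\lambda. \label{strict}
\end{equation}
So there is a unique function $h>0$ on $O$ such that
$V(x,t)=T_{h(x,t)}U(x,t)$, and $h$ is continuous.

Let $(x_{0},t_{0})\in O$ and $\lambda=h(x_{0},t_{0})$. By (\ref{strict}),
$|h-\lambda|$ is bounded near this point by a multiple of $|V-T_{\lambda}U|$. By
(K2), the functions $V$, $T_{\lambda}U$ and their minimum are $C^{1}$ in $x$. This
forces $\nabla V=\nabla T_{\lambda}U$ at $(x_{0},t_{0})$. Thus
$h(x,t_{0})-\lambda=o(|x-x_{0}|)$. As the point is arbitrary, $h$ depends locally
only on $t$.

Now let $\zeta\geq0$ be a nontrivial test function supported near $x_{0}$. The
function $t\mapsto\int(V-T_{\lambda}U)\zeta\,dx$ is $C^{1}$. Since
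$V(\cdot,t_{0})=T_{\lambda}U(\cdot,t_{0})$ near $x_{0}$, it vanishes at $t_{0}$,
and so does its derivative, by the equation. Hence $h(t)-\lambda=o(|t-t_{0}|)$.

Therefore $h$ is a constant, and $V=T_{h}U$ in $O$. By continuity $T_{h}U=0$ on
$\partial O\cap Q$, so $\{T_{h}U>0\}=O$ by connectedness. Thus $V=T_{h}U$ in $Q$,
and we conclude according to the sign of $h-1$.
\end{proof}

\begin{proposition}
\label{comp} Let $v_{1},v_{2}$ be moderate, with traces $\mu_{1},\mu_{2}$. Then
$\sigma[v_{1},v_{2}]=(\mu_{1}-\mu_{2})^{+}$. In particular $\mu_{1}\leq\mu_{2}$
implies $v_{1}\leq v_{2}$.
\end{proposition}

\begin{proof}
By Remark \ref{dir} there is a moderate $v\geq\max(v_{1},v_{2})$; let
$\mu=\tr v$. Let $x$ be generic for $v_{1},v_{2}$ and the functions
$w_{\lambda}=\min(v_{1},T_{\lambda}v_{2})$ with $\lambda$ rational. We have to
show that $\theta_{w_{1}}(x)=\min(\theta_{v_{1}}(x),\theta_{v_{2}}(x))$.

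The upper semicontinuous function $R^{-N-1}M_{R}$ tends to $\infty$ at $0$, and
to $0$ at infinity. Let $R_{n}$ be a point of maximum on $[1/n,\infty)$. Then
$R_{n}\to0$, and $\mu^{R_{n}}(\overline{B}_{L})\leq L^{N+1}$ for $L\geq1$. So the
$R_{n}$ are good, and $[\mu^{R_{n}}]_{L}\leq L^{N+1-k\gamma}$, which tends to $0$
as $L\to\infty$. By (\ref{DH}), $\{v^{R_{n}}\}$ is locally bounded in the whole
of $Q$.

By (\ref{univ}) and (K2), up to a subsequence, $v_{1}^{R_{n}},v_{2}^{R_{n}}$
converge locally uniformly, together with their gradients, to some $V,U$
satisfying (\ref{mono}). We can assume that $\mu^{R_{n}}$ converges vaguely to a
measure $\mu_{\infty}$, and $\mu_{\infty}(\overline{B}_{1})\geq1$. The gradient of
$w_{\lambda}^{R_{n}}$ converges a.e. to that of $\min(V,T_{\lambda}U)$, since
$\nabla V=\nabla T_{\lambda}U$ a.e. on $\{V=T_{\lambda}U\}$. As the measures
$\pi_{w^{R_{n}}}$ tend to $0$, the functions $V$, $U$ and $\min(V,T_{\lambda}U)$
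solve the equation without absorption. By (K2) this extends to all real
$\lambda>0$.

From Lemma \ref{rig}, $\min(V,U)$ is equal to $V$ or to $U$. From (\ref{bu2}),
these three functions have the traces $\theta_{w_{1}}(x)\mu_{\infty}$,
$\theta_{v_{1}}(x)\mu_{\infty}$ and $\theta_{v_{2}}(x)\mu_{\infty}$. The claim
follows. The last assertion comes from Lemma \ref{kato}.
\end{proof}

\section{The fine trace\label{fin}}

We now compare a moderate solution with an arbitrary one.

\begin{lemma}
\label{len} Let $v$ be moderate, $\mu=\tr v$ and $u\in\U$. For $s>0$, let
$R(x,s)$ be the largest $R\geq0$ such that
$\mu(\overline{B}_{R}(x))\geq R^{k\gamma}s^{-\gamma}$. Then for
$\sigma[v,u]$-almost every $x$, and $s$ small enough,
\begin{equation}
0<R(x,s),\qquad
c_{\theta}\,\rho_{u}(x,c_{\theta}s)\leq R(x,s)\leq
C_{\theta}\,\rho_{v}(x,C_{\theta}s), \label{two}
\end{equation}
where the constants depend only on $N,p,q$ and
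$\theta=(d\sigma[v,u]/d\mu)(x)>0$.
\end{lemma}

\begin{proof}
Let $x$ be generic for $w=\min(v,u)$, with $\theta=1-\theta_{w}(x)>0$. Then
$R=R(x,s)$ is positive, and tends to $0$ with $s$. By its maximality,
$M_{R}=R^{k\gamma}s^{-\gamma}$, that is $s_{R}=s$, and $R$ is good.

We apply (\ref{bu2}) to $v$ and $w$, with a cut-off between $\overline{B}_{1}$
and $B_{2}$, and with $\tau=\tau(\theta)$ small. We obtain
$\int_{B_{2}}(v^{R}-w^{R})(\cdot,\tau)\geq\theta/2$ for small $s$. In view of
(\ref{bu1}), there is a point $y\in B_{2R}(x)$ such that
\[
\rho_{u}(y,\tau s)\leq\rho_{v}(y,\tau s),\qquad
c'R\leq\rho_{v}(y,\tau s)\leq C'R,
\]
where $c'\leq1$ and $C'$ depend on $\theta$. From (\ref{H}) with $\varepsilon=1$,
$\rho_{u}(x,\tau s/K)\leq(C'+2)R$. From (\ref{H}) with $\varepsilon=c'/4$ and the
corresponding $K'$, $c'R/2\leq\rho_{v}(x,K'\tau s)$. Since $\rho_{u},\rho_{v}$
are nondecreasing in time, (\ref{two}) follows.
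\end{proof}

\begin{lemma}
\label{regu} Let $v$ be moderate and $\mu=\tr v$. Then $\mu(\mathcal{S}(v))=0$,
and for some $\kappa_{1},C$ depending only on $N,p,q$,
\begin{equation}
\int_{B_{1}(x_{0})}e^{-\kappa_{1}\D_{v}}d\mu\leq C,\qquad\forall x_{0}\in\R^{N}.
\label{expo}
\end{equation}
\end{lemma}

\begin{proof}
We write $\rho=\rho_{v}$ and apply Lemma \ref{len} with $u=0$, so that
$\theta=1$. It gives a constant $C_{2}=C_{2}(N,p,q)$ such that $\mu$ is
concentrated on the increasing union of the Borel sets
\[
E_{j}=\big\{x:\ \rho(x,t)>0\ \text{ and }\
\mu(B_{\rho(x,t)}(x))\leq C_{2}\,v(x,t)\rho(x,t)^{N},\quad\forall t<1/j\big\}.
\]
Let $t<1/j$. By the Besicovitch theorem, $E_{j}$ is covered, with bounded
overlap, by balls $B^{i}=B_{\rho(x_{i},t)}(x_{i})$ with $x_{i}\in E_{j}$. Let
$x,y\in B^{i}$ and $s\geq t$. Using twice (\ref{H}) with $\varepsilon=1/2$, we
get
\[
\rho(y,s)\leq2\rho(x_{i},Ks)\leq4\rho(x,K^{2}s).
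\]
Thus, with $K_{1}=K^{2}$,
\begin{equation}
\sup_{B^{i}}v(\cdot,s)\leq C\inf_{B^{i}}v(\cdot,K_{1}s)\quad\forall s\geq t,
\qquad\mu(B^{i})\leq C\int_{B^{i}}v(\cdot,K_{1}t). \label{cov}
\end{equation}
By summation, $\int_{E_{j}}v^{q-1}(\cdot,t)\,d\mu\leq C\int v^{q}(\cdot,K_{1}t)$.
We integrate in $t$. Since $v^{q}\in L^{1}(Q)$, we find that $\D_{v}<\infty$,
$\mu$-a.e. in $E_{j}$. This proves the first assertion.

Next let $f=\zeta v(\cdot,K_{1}t)$, where $\zeta$ is a cut-off between
$B_{2}(x_{0})$ and $B_{3}(x_{0})$. By uniform approximation, (\ref{mass}) holds
for continuous nonnegative periodic data. For $s\leq1$, $S(s)f$ is supported in a
fixed compact set, so we can periodize it with a large period. We obtain
\[
\int_{\R^{N}}fe^{-\kappa_{0}\D_{f}}\leq C\int_{\R^{N}}S(1)f\leq C.
\]
The last bound follows from (\ref{univ}) near $x_{0}$. Far from $x_{0}$ it
follows from Lemma \ref{loc}, applied to $(f,0)$ in balls covering the dyadic
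annuli.

For small $t$ the radii of the $B^{i}$ are less than $1/2$, by (\ref{univ}).
Hence $\zeta=1$ on the balls which meet $B_{1}(x_{0})$. For $x,y\in B^{i}$, by
comparison, (\ref{cov}) and (\ref{univ}),
\[
\D_{f}(y)\leq\int_{K_{1}t}^{1+K_{1}t}v^{q-1}(y,s)\,ds\leq C_{3}(1+\D_{v}(x)).
\]
With $\kappa_{1}=C_{3}\kappa_{0}$, we deduce from (\ref{cov}) that
\[
\int_{E_{j}\cap B_{1}(x_{0})}e^{-\kappa_{1}\D_{v}}d\mu\leq
C\int fe^{-\kappa_{0}\D_{f}}\leq C.
\]
Letting $j\to\infty$, we get (\ref{expo}).
\end{proof}

\begin{lemma}
\label{sing} For any moderate $v$ and any $u\in\U$, the measure $\sigma[v,u]$
does not charge $\mathcal{S}(u)$.
\end{lemma}

\begin{proof}
By (\ref{two}), for $\sigma[v,u]$-almost every $x$ there is a constant $C_{x}$
such that $u(x,t)\leq C_{x}v(x,C_{x}t)$ for small $t$. By Lemma \ref{regu} we can
also assume $\D_{v}(x)<\infty$. Then $\D_{u}(x)<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
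(i) By Remark \ref{dir}, $\nu_{u}$ is the supremum of an upward directed family
of measures, hence a measure. If $v\leq u$ then $\D_{v}\leq\D_{u}$, so
(\ref{sfin}) follows from (\ref{expo}). The case where $u$ is moderate follows
from Lemma \ref{regu} and the definition of $\nu_{u}$.\medskip

(ii) Let $v$ be moderate, with trace $\mu\leq\nu_{u}$ on $\mathcal{R}(u)$. We
show that $v\leq u$. Since $\nu_{u}$ is $\sigma$-finite, there is a nondecreasing
sequence of moderate solutions $v_{j}\leq u$ whose traces $\mu_{j}$ increase to
$\nu_{u}$ on $\mathcal{R}(u)$. By Proposition \ref{comp},
\[
\sigma[v,u]\leq\sigma[v,v_{j}]=(\mu-\mu_{j})^{+}.
\]
Considering densities with respect to $\nu_{u}$, we see by dominated convergence
that $(\mu-\mu_{j})^{+}(\mathcal{R}(u))\to0$. Thus $\sigma[v,u]$ vanishes on
$\mathcal{R}(u)$. By Lemma \ref{sing} it also vanishes on $\mathcal{S}(u)$. Then
$v\leq u$, from Lemma \ref{kato}.

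Consequently the solutions which appear in (\ref{rep}) are exactly the moderate
minorants of $u$. Their supremum is $u$, by Theorem \ref{sigma}.\medskip

(iii) The conditions are necessary by definition of the fine trace. Conversely,
assume that they hold. Any moderate $v\leq u_{1}$ satisfies
$\tr v\leq\nu_{u_{1}}\leq\nu_{u_{2}}$ on
$\mathcal{R}(u_{2})\subset\mathcal{R}(u_{1})$, hence $v\leq u_{2}$ by (ii). From
Theorem \ref{sigma} we conclude that $u_{1}\leq u_{2}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{sub}]
Let $f_{n}\geq0$ be bounded functions, supported in a fixed ball, which converge
weakly to a measure $\mu$. The condition $q<p_{c}$ means that $N(q-1)<k$. By (K1)
and (K3),
\[
\int_{0}^{\tau}\!\!\int(S(t)f_{n})^{q}\leq C'\tau^{1-N(q-1)/k},
\]
with $C'$ independent of $n$. From (\ref{id}) and Lemma \ref{flux}, any limit
point of $S(\cdot)f_{n}$ is then a moderate solution with trace $\mu$. It lies
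below $u$ if $f_{n}\leq u(\cdot,t_{n})$ with $t_{n}\to0$.

If $x\in F_{u}$, such $f_{n}$ can be chosen with $\mu=j\delta_{x}$, for any $j$.
Then $x\in\mathcal{S}(u)$, by (\ref{sfin}). Conversely, if $x\in\mathcal{S}(u)$,
the solution with trace $j\delta_{x}$ lies below $u$ for any $j$, by (\ref{rep}).
Then $x\in F_{u}$. Thus $F_{u}=\mathcal{S}(u)$.

Clearly $\nu_{u}\leq\mu_{u}$. The reverse inequality is obtained with
$f_{n}=\zeta u(\cdot,1/n)$, where $\zeta\in C_{c}(\R^{N}\setminus F_{u})$ and
$0\leq\zeta\leq1$.
\end{proof}

\section{Appendix}

Here we write $u$ and $\epsilon$ instead of $u_{n}$ and $\epsilon_{n}$. Recall
that $\omega^{p-2}I\leq\B\leq(p-1)\omega^{p-2}I$, that $\epsilon\leq1/n$, and
that $\epsilon$ decreases in time.\medskip

\begin{proof}[Proof of Lemma \ref{AB}]
Consider $\Phi=\omega^{p}/u$ as a function of $(u,\xi)$, with
$\omega^{2}=\epsilon^{2}+|\xi|^{2}$. Its second derivative in a direction
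$(\upsilon,\eta)\in\R\times\R^{N}$ is
\[
\frac{\omega^{p-2}}{u}\big(2X_{1}^{2}-2pX_{1}X_{2}+p(p-2)X_{2}^{2}+p|\eta|^{2}\big),
\qquad X_{1}=\frac{\omega\upsilon}{u},\quad X_{2}=\frac{\xi\cdot\eta}{\omega}.
\]
We have $|X_{2}|\leq|\eta|$, and the form
$2X_{1}^{2}-2pX_{1}X_{2}+p(p-1)X_{2}^{2}$ is positive definite since $p>2$. So
the parenthesis is at least $c_{1}(X_{1}^{2}+|\eta|^{2})$, for some
$c_{1}\in(0,1)$. From (\ref{LZ}) we deduce
\[
\LL\Phi\leq-\frac{\omega^{p}}{u^{2}}\LL u-pq\,u^{q-2}\omega^{p-2}|\nabla u|^{2}
-c_{1}\frac{\omega^{2p-4}}{u}
\Big(|D^{2}u|^{2}+\frac{\omega^{2}|\nabla u|^{2}}{u^{2}}\Big).
\]
Let $\delta=c_{1}/2$, $c_{\ast}\leq1/4$, and $G=c_{\ast}u+\delta t\Phi$. For
large $n$ we have $Z>G$ at $t=1/n$. Suppose that $Z=G$ at some point, for a first
time $t\leq T$. At this point $\LL(Z-G)\leq0$, hence by (\ref{LZ}),
\[
0\leq\Sigma:=\frac{t}{u}\big(\LL G+qu^{q-1}G-q_{0}u^{q}\big).
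\]
We set
\[
H=t\omega^{p}/u^{2},\qquad J=t\omega^{p-2}|D^{2}u|/u,\qquad E=tu^{q-1}.
\]
The quantities $H,E$ are bounded independently of $n$, and
$H\epsilon^{2}/\omega^{2}=o(1)$ uniformly as $n\to\infty$. The equality $Z=G$
reads
\begin{equation}
-(p-2)tu_{t}/u=1-c_{\ast}-\delta H. \label{touch}
\end{equation}
Since
$\B\nabla u=(p-1)\omega^{p-2}\nabla u-(p-2)\epsilon^{2}\omega^{p-4}\nabla u$,
equation (\ref{reg}) and (\ref{touch}) give
\[
\frac{t}{u}\LL u=1-c_{\ast}-\delta H-(p-1)E+O(\epsilon^{2}\omega^{-2}J).
\]
Therefore
\begin{align*}
\Sigma&\leq(c_{\ast}-\delta H)\frac{t}{u}\LL u+\delta H-pq\delta HE
-c_{1}\delta(J^{2}+H^{2})+qE(c_{\ast}+\delta H)-q_{0}E+o(1)\\
&\leq c_{\ast}+\delta^{2}H^{2}-c_{1}\delta(J^{2}+H^{2})
-\big((1-c_{\ast})q_{0}+(p-1)(q-1)\delta H\big)E\\
&\qquad+Cc_{\ast}J+o(1)(1+J)\\
&\leq(Cc_{\ast}+o(1))(1+J)-c\,(J^{2}+H^{2}+E).
\end{align*}
On the other hand $t|u_{t}|/u\leq CJ+E$, so that (\ref{touch}) implies
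$J^{2}+H^{2}+E\geq c$. Thus $\Sigma\leq(Cc_{\ast}+o(1))(1+J)-c(1+J^{2})$, with
$c,C$ independent of $c_{\ast}$. This is negative for $c_{\ast}$ small and $n$
large, a contradiction. Hence $Z>G\geq c_{\ast}u$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Zup}]
We apply to $u_{n}$ the change of variables (\ref{tilde}), relative to a point of
$\T\times[t_{1},1]$, and keep the same letters. By the convergence of
$(u_{n},\nabla u_{n})$, for large $n$ we have $u+\omega\leq C$ in
$\mathcal{C}=\overline{B}_{1/2}\times[3/4,1]$, uniformly with respect to the
point. We also have $Z>0$ and $\LL Z\leq C$. We must prove that $Z(0,1)\leq C$.

Let $d=\min(2,p-1)>1$ and $\mathcal{G}=\omega^{p+d-4}|D^{2}u|^{2}$. The Hessian
of $\xi\mapsto(\epsilon^{2}+|\xi|^{2})^{d/2}$ is at least
$d(d-1)\omega^{d-2}I$. Hence, by (\ref{LZ}),
\[
\LL(\omega^{d})\leq-c\,\mathcal{G},\qquad
|\B\nabla\omega^{d}|\leq C\sqrt{\mathcal{G}}.
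\]
From the equation, there is $C_{4}\geq1$ such that $Z\leq C\omega^{p-2}|D^{2}u|$
wherever $Z\geq C_{4}$. Since $|\dv\B|\leq C\omega^{p-3}|D^{2}u|$ and
$d\leq p-1$, at such points
\[
1\leq Z\leq C\sqrt{\mathcal{G}},\qquad Z|\dv\B|\leq C\mathcal{G}.
\]
Let $\eta$ be a smooth function with values in $[0,1]$, vanishing on the
parabolic boundary of $\mathcal{C}$, with $\eta(0,1)=1$. Let $L\geq1$, and
consider a point of maximum of $W=\eta^{2}Z+L\omega^{d}$ in $\mathcal{C}$. If
$\eta=0$ or $Z\leq C_{4}$ at this point, then $W\leq CL$. Otherwise we have there
\[
\LL W\geq0,\qquad\eta^{2}\nabla Z=-2\eta Z\nabla\eta-L\nabla\omega^{d}.
\]
It follows that
\[
0\leq\eta^{2}\LL Z+Z\LL(\eta^{2})-4\eta\,\B\nabla\eta\cdot\nabla Z
-cL\mathcal{G}\leq(C-cL)\mathcal{G}+CL\eta^{-1}\sqrt{\mathcal{G}}.
\]
Fixing $L=L(N,p,q)$ large, we get $\eta\sqrt{\mathcal{G}}\leq C$, hence
$\eta Z\leq C$. In every case $\max W\leq C$, and so $Z(0,1)\leq C$.
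\end{proof}

\end{document}
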